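\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\Hh}{\mathcal H}
\newcommand{\W}{\mathscr W}
\newcommand{\V}{\mathscr V}
\newcommand{\B}{\mathscr B}
\newcommand{\Yb}{\overline Y}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\hw}{\mathrm{hw}}
\newcommand{\ccup}{\mathrm{cup}}
\newcommand{\ccap}{\mathrm{cap}}
\newcommand{\Path}{\mathsf{Path}^+}
\newcommand{\uq}{U_q(\mathfrak{sl}_3)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{span}

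\title{Generators and cellularity of the $A_2$ web algebra:\\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gainutdinov, Jacobsen and Li showed that the algebra $\K_L$ of $A_2$ webs on $L$ arbitrarily oriented strands is generated by explicit webs on two or three adjacent strands, and that its web basis is cellular. We give short, independent proofs of the two results. Generation follows from Euler's formula and a few local identities, without lattice paths or cell modules. It holds over every commutative ring in which $[2]_q$ is invertible, which removes the earlier restriction $[3]_q\neq0$. Cellularity follows from the Khovanov--Kuperberg enumeration of webs by counting dimensions. The same count identifies the cell modules with the multiplicity spaces of $(V^+\oplus V^-)^{\otimes L}$.
\end{abstract}

\tableofcontents

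\section{Introduction}

Let $V^+$ and $V^-$ be the two three-dimensional irreducible modules of $\uq$. Kuperberg \cite{Kup} described all intertwiners between their tensor products by oriented trivalent plane graphs, called \emph{webs}. In particular, the webs with $L$ upper and $L$ lower endpoints span an algebra $\K_L$, and over $\C(q)$
\begin{equation}\label{eq:SW}
 \K_L\cong\End_{\uq}(\V_L),\qquad \V_L:=(V^+\oplus V^-)^{\otimes L}.
\end{equation}
The corresponding algebra for $\mathfrak{sl}_2$ is the Temperley--Lieb algebra. It is generated by diagrams on two adjacent strands, and its diagram basis is cellular in the sense of \cite{GL}. Gainutdinov, Jacobsen and Li \cite{GJL} recently established the analogues of both facts for $\K_L$. The purpose of this paper is to simplify their proofs.

\subsection{Main results}

Let $R$ be a commutative ring with an invertible element $q$, and let $L\geq2$. The main case is $R=\C(q)$. The generators are built from the webs $I$, $H$, $X$ of Figure~\ref{fig:webs}. Each has two orientations, which we distinguish by a superscript $s=\pm$. The web $\id_{st}$ is a pair of vertical strands with orientations $s,t$. A subscript $i$ places a web at the positions $i,i+1,\dots$, with the identity elsewhere.

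\begin{figure}[htbp]
\centering
\begin{tikzpicture}[line width=.7pt,scale=.95]
\begin{scope}
\draw (0,1.2)--(.5,.6)--(1,1.2) (.5,.6)--(.5,0);
\node at (.5,-.8) {$Y$};
\end{scope}
\begin{scope}[xshift=2cm]
\draw (0,0)--(.5,.6)--(1,0) (.5,.6)--(.5,1.2);
\node at (.5,-.8) {$\Yb$};
\end{scope}
\begin{scope}[xshift=4cm]
\draw (0,0) to[out=90,in=90,looseness=1.3] (1,0);
\draw (0,1.2) to[out=-90,in=-90,looseness=1.3] (1,1.2);
\node at (.5,-.8) {$E$};
\end{scope}
\begin{scope}[xshift=6.6cm]
\draw (0,0)--(.5,.35)--(1,0) (.5,.35)--(.5,.85) (0,1.2)--(.5,.85)--(1,1.2);
\node at (.5,-.8) {$I$};
\end{scope}
\begin{scope}[xshift=8.6cm]
\draw (0,0)--(.25,.6)--(0,1.2) (1,0)--(.75,.6)--(1,1.2) (.25,.6)--(.75,.6);
\node at (.5,-.8) {$H$};
\end{scope}
\begin{scope}[xshift=10.6cm]
\draw (0,1.2)--(.5,.6)--(1,1.2) (.5,.6)--(0,0);
\draw (1,0)--(1.5,.6)--(2,0) (1.5,.6)--(2,1.2);
\foreach \x in {0,1,2}{\node at (\x,1.42) {$\pm$};\node at (\x,-.22) {$\mp$};}
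\node at (1,-.8) {$X$};
\end{scope}
\end{tikzpicture}
\caption{Basic webs. For $X$ only the two indicated orientations are used; $X^s$ is denoted $(\mathrm Y\overline{\mathrm Y}^{ss})$ in \cite{GJL}.}
\label{fig:webs}
\end{figure}

\begin{theorem}[First fundamental theorem]\label{thm:gen}
If $[2]_q$ is invertible in $R$, then the algebra $\K_L$ is generated by
\[
 \mathsf G_L:=\{I^s_i,\ H^s_i,\ (\id_{st})_i,\ X^s_j\;:\; s,t\in\{+,-\},\ 1\le i\le L-1,\ 1\le j\le L-2\}.
\]
\end{theorem}

Kuperberg's relations reduce every word in $\mathsf G_L$ to the web basis, so Theorem~\ref{thm:gen} gives the web presentation of \cite{GJL}.

For the second result, let $\lambda_\pm$ be the highest weight of $V^\pm$, and give
\[
 \Lambda_+(L):=\{n\lambda_++k\lambda_-: n,k\in\Z_{\geq0},\ n+k\le L\}
\]
the dominance order $\preceq$. Let $\Path_L(\lambda)$ be the set of dominant lattice paths of length $L$ ending at $\lambda$. The growth algorithm turns such a path $P$ into a web $G(P)$, whose bottom sign string we call $Z(P)$. The map $\dagger$ reflects a web in a horizontal line and reverses its arrows. Finally, $\Hh^S_T$ is the product of $H$-webs given in Definition~\ref{def:H}.

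\begin{theorem}[Cellular structure]\label{thm:cell}
Let $R$ be arbitrary. The webs
\begin{equation}\label{eq:fact}
 C^\lambda_{P,Q}=G(P)\,\Hh^{Z(P)}_{Z(Q)}\,G(Q)^\dagger,
\end{equation}
for $\lambda\in\Lambda_+(L)$ and $P,Q\in\Path_L(\lambda)$, list the web basis of $\K_L$ without repetition, and this basis is cellular. That is, $(C^\lambda_{P,Q})^\dagger=C^\lambda_{Q,P}$, and for $a\in\K_L$ there are $r_a(P,P')\in R$, independent of $Q$, with
\begin{equation}\label{eq:cell}
 aC^\lambda_{P,Q}-\sum_{P'\in\Path_L(\lambda)}r_a(P,P')\,C^\lambda_{P',Q}\ \in\ \Span\{C^\mu_{P'',Q''}:\mu\prec\lambda\}.
\end{equation}
\end{theorem}

The \emph{cell module} $\Delta_L(\lambda)$ is the free module on $\Path_L(\lambda)$ with $a\cdot P=\sum_{P'}r_a(P,P')P'$.

\begin{theorem}[Bimodule decomposition]\label{thm:bimod}
Let $R=\C(q)$, and let $L_q(\lambda)$ be the irreducible $\uq$-module of highest weight $\lambda$. The cell modules form a complete set of pairwise non-isomorphic irreducible $\K_L$-modules. There is an isomorphism of $(\uq,\K_L)$-bimodules
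\[
 \V_L\cong\bigoplus_{\lambda\in\Lambda_+(L)}L_q(\lambda)\otimes\Delta_L(\lambda),
\]
where $\K_L$ acts on the right of both sides by $v\cdot a:=a^\dagger v$.
\end{theorem}

Apart from the wider range of ground rings, these three statements are due to \cite{GJL}. There, cellularity is obtained from clasped web spaces, the unitriangular expansion of webs in the tensor basis, and isomorphisms between the clasped spaces. Generation is then derived by carrying each $G(P)$ to a cyclic vector, using nine further growth rules and a rewriting procedure on paths.

Our proof of Theorem~\ref{thm:gen}, in Section~\ref{sec:gen}, uses only the defining relations of webs. Euler's formula cuts a basis web into elementary layers of width at most $L$. We pad each layer to width exactly $L$ by splitting its first strand repeatedly. It then suffices to check that splitting \emph{one} strand sends each generator to a polynomial in the generators. Our proof of Theorems~\ref{thm:cell} and~\ref{thm:bimod}, in Section~\ref{sec:cell}, lets the webs \eqref{eq:fact} act on highest-weight vectors and compares dimensions. Besides standard facts on $\uq$-modules, it uses Kuperberg's theorem and the Khovanov--Kuperberg growth algorithm, which are also the starting point of \cite{GJL}. No result of \cite{GJL} is used.

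Several ingredients have predecessors. The Euler count is a form of Kuperberg's curvature argument \cite{Kup}. For strands that all point the same way, a diagrammatic proof of generation is in \cite[Lem.~3.8, 3.9]{EP}. Padding adapts the familiar device of exploding a thick edge of a type $A$ web into thin ones, used for instance in \cite{RT}. The compatibility of the web basis with the filtration by highest weights is noted in \cite[Sec.~1]{KK}, and Westbury \cite{Wes} remarks that the rank two diagram categories are cellular. The principle that maps factoring through an object of highest weight $\lambda$ give a cellular basis is taken from Andersen--Stroppel--Tubbenhauer \cite{AST} and Elias \cite{Eli}. We need only its semisimple case, which we prove directly.

\paragraph{Specializations.}
For $q\in\C^\times$, generation is proved in \cite{GJL} when $[2]_q\neq0$ and $[3]_q\neq0$. We never divide by the value of a loop, so the second condition disappears. The first cannot be dropped for the set $\mathsf G_L$; see Remark~\ref{rem:sharp}. Theorem~\ref{thm:bimod} also holds for $q\in\C^\times$ not a root of unity; see Remark~\ref{rem:generic}.

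\subsection{Notation}

We put $[n]_q=q^{n-1}+q^{n-3}+\dots+q^{1-n}$ and $\delta:=-[2]_q$, so that $[3]_q=\delta^2-1$. The opposite of a sign $s$ is $\bar s$. The letters $S,T,Z$ denote sign strings, and $P,Q$ denote paths. In a product $gf$ of diagrams, $g$ is on top.

\section{Webs and their growth}\label{sec:webs}

This section collects the definitions and the published results that we use.

\subsection{The $A_2$ spider}

A \emph{web} is an oriented graph embedded in a rectangle, up to isotopy. Its interior vertices are trivalent sources or sinks, and its other vertices are univalent \emph{endpoints} on the top and bottom sides. Closed loops are allowed. An endpoint has sign $+$ if its edge points upwards, and $-$ otherwise. Let $\W^T_S$ be the $R$-module spanned by the webs with bottom sign string $S$ and top sign string $T$, modulo three local relations:
\begin{enumerate}
\item a closed loop equals $[3]_q$;
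\item a strand with a digon equals $\delta$ times a plain strand;
\item a square face equals the sum of the two planar ways to join its four legs by two arcs.
\end{enumerate}
A \emph{basis web} is a web all of whose internal faces have at least six sides. Webs are bipartite and each relation simplifies a web, so the basis webs span $\W^T_S$. The map $\dagger$ preserves the relations and reverses products.

\subsection{Webs as intertwiners}\label{sec:rep}

For $S=(s_1,\dots,s_n)$ put $V^S:=V^{s_1}\otimes\dots\otimes V^{s_n}$ and $\wt(S):=\lambda_{s_1}+\dots+\lambda_{s_n}$.

\begin{theorem}[{\cite[Thms.~5.1, 6.1]{Kup}}]\label{thm:Kup}
Over $\C(q)$, the basis webs form a basis of $\W^T_S$. There are isomorphisms $\W^T_S\cong\Hom_{\uq}(V^S,V^T)$ that respect composition and tensor product.
\end{theorem}

It follows that the basis webs form a basis over $\Z[q^{\pm1}]$, and hence over every $R$.

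The module $V^s$ has a basis $v^s_1,v^s_0,v^s_{-1}$, with respective weights
\[
 u_{s,1}=\lambda_s,\qquad u_{s,0}=\lambda_{\bar s}-\lambda_s,\qquad u_{s,-1}=-\lambda_{\bar s}.
\]
Recall that $\mu\preceq\lambda$ means that $\lambda-\mu$ is a sum of positive roots. Since $u_{s,1}\succ u_{s,0}\succ u_{s,-1}$, every weight of $V^S$ is $\preceq\wt(S)$. The space of weight $\wt(S)$ is the line spanned by $v_S:=v_1^{s_1}\otimes\dots\otimes v_1^{s_n}$.

We normalize Theorem~\ref{thm:Kup} as in \cite[Sec.~4]{KK}, where
\[
 Yv^s_1=v^{\bar s}_1\otimes v^{\bar s}_0-q^{-1}v^{\bar s}_0\otimes v^{\bar s}_1,\qquad
 \Yb(v^{\bar s}_0\otimes v^{\bar s}_1)=v^s_1,\qquad
 \Yb(v^{\bar s}_1\otimes v^{\bar s}_1)=0 .
\]
As $H=(1\otimes\Yb)(Y\otimes1)$, this gives
\begin{equation}\label{eq:Htop}
 H(v^s_1\otimes v^{\bar s}_1)=v^{\bar s}_1\otimes v^s_1 .
\end{equation}

\subsection{Lattice paths and growth}

A \emph{path} is a word $P=u_{s_1,j_1}\cdots u_{s_n,j_n}$, read as a walk from $0$ in the weight lattice. Its sign string is $(s_1,\dots,s_n)$, and the $j_i$ are its \emph{states}. It is \emph{dominant} if it visits only dominant weights. Let $P^\hw_S$ be the path with sign string $S$ and all states $1$. It ends at $\wt(S)$, and every other path with sign string $S$ ends strictly lower. The \emph{dual} of $P$ is $P^\vee:=u_{\bar s_n,-j_n}\cdots u_{\bar s_1,-j_1}$. Its steps retrace $P$ backwards, because $u_{\bar s,-j}=-u_{s,j}$.

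For $L\geq2$, the dominant paths of length $L$ end exactly at the points of $\Lambda_+(L)$. Indeed, a step raises $n+k$ by at most one. Conversely, all six points of $\Lambda_+(2)$ are reached in two steps, and every point of $\Lambda_+(L+1)$ is one step from a point of $\Lambda_+(L)$.

The \emph{growth algorithm} starts from vertical strands labelled by the steps of a path. It repeatedly picks two adjacent labels that admit one of the following rules, attaches the indicated web below them, and relabels. It stops when no rule applies.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
\text{web}&\text{first state }1&\text{first state }0\\\hline
H&u_{s,1}u_{\bar s,0}\to u_{\bar s,0}u_{s,1}&u_{s,0}u_{\bar s,-1}\to u_{\bar s,-1}u_{s,0}\\
H&&u_{s,0}u_{\bar s,0}\to u_{\bar s,-1}u_{s,1}\\
Y&u_{s,1}u_{s,0}\to u_{\bar s,1}&u_{s,0}u_{s,-1}\to u_{\bar s,-1}\\
Y&u_{s,1}u_{s,-1}\to u_{\bar s,0}&\\
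\ccup&u_{s,1}u_{\bar s,-1}\to\emptyset&
\end{array}
\]
Here $s=\pm$. Observe that the set of rules in each row is stable under $\vee$.

\begin{theorem}[{\cite[Sec.~5]{KK}}]\label{thm:KK}
For any path $P$, the resulting web $G(P)$ does not depend on the order in which the rules are applied. The map $G$ is a bijection from the dominant paths with sign string $S$ that end at $0$ onto the basis webs of $\W^S_\emptyset$.
\end{theorem}

\begin{lemma}\label{lem:end}
Applied to a dominant path $P$ ending at $\lambda$, the algorithm stops at $P^\hw_{Z(P)}$, and $\wt(Z(P))=\lambda$.
\end{lemma}

\begin{proof}
Use only the rules with first state $1$. They preserve the end of the path. They also preserve dominance: only the $H$-rule creates a new point, namely $\mu+\lambda_s-\lambda_{\bar s}$ between $\mu$ and $\mu+2\lambda_s-\lambda_{\bar s}$, and it is dominant if these two are. A non-empty dominant path begins with state $1$, so one of these rules applies unless all states are $1$. Each rule shortens the string of states or lowers it lexicographically, so the process ends.
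\end{proof}

The rules used in this proof are those by which $G(P)$ is defined in \cite{GJL}, so the two definitions agree.

\section{The web algebra}

In this section we describe $\K_L$ first as a product of matrix algebras, for use in Section~\ref{sec:cell}, and then by unoriented diagrams, for use in Section~\ref{sec:gen}.

\subsection{Definition and multiplicity spaces}

\begin{definition}
We write $f\colon m\to n$ if $f\in\bigoplus_{|S|=m,\,|T|=n}\W^T_S$. Such elements are multiplied by stacking, the product being zero when sign strings do not match. The algebra $\K_n$ consists of the elements $n\to n$. Its unit is the sum of the identity webs $\id_S$ with $|S|=n$.
\end{definition}

Let $R=\C(q)$. Summing Theorem~\ref{thm:Kup} over $S$ and $T$ gives \eqref{eq:SW}. Let $M_\lambda\subset\V_L$ be the space of highest-weight vectors of weight $\lambda$. The module $\V_L$ is semisimple, and tensor products decompose as for $\mathfrak{sl}_3$ \cite[Sec.~10.1]{CP}. Thus $L_q(\mu)\otimes V^s$ is the sum of the $L_q(\mu+u_{s,j})$ with $\mu+u_{s,j}$ dominant (Pieri's rule). Therefore
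\begin{equation}\label{eq:wedd}
 \V_L\cong\bigoplus_{\lambda\in\Lambda_+(L)}L_q(\lambda)\otimes M_\lambda,\qquad
 \K_L\cong\prod_{\lambda\in\Lambda_+(L)}\End(M_\lambda),\qquad
 \dim M_\lambda=|\Path_L(\lambda)| .
\end{equation}

\subsection{Unoriented diagrams}\label{sec:unor}

Let $R$ be arbitrary. An unoriented diagram stands for the sum of all its orientations as a web. This convention is compatible with stacking, so isotopies can be checked without arrows. A single orientation of any web below is recovered by multiplying with idempotents $\id_S$.

We have $Y\colon1\to2$, $\ccup\colon0\to2$, $\Yb=Y^\dagger$ and $\ccap=\ccup^\dagger$. The symbol $f_i$ denotes $f$ with $i-1$ vertical strands on its left and as many as needed on its right. The idempotents
\[
 e:=\id_{++}+\id_{--},\qquad o:=\id_{+-}+\id_{-+}
\]
select equal and opposite signs. Put $X:=X^++X^-$. From Figure~\ref{fig:webs} and the digon relation,
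\begin{equation}\label{eq:basic}
 I=Y\Yb,\qquad E=\ccup\,\ccap,\qquad H=\Yb_2Y_1=\Yb_1Y_2=oHo,\qquad X=Y_1\,o\,\Yb_2,\qquad \Yb Y=\delta .
\end{equation}

\section{Proof of cellularity}\label{sec:cell}

We first show that the basis webs factor as in \eqref{eq:fact}. We then compute their action on the spaces $M_\lambda$.

\subsection{Factorization of basis webs}

\begin{definition}\label{def:C}
Let $P,Q$ be dominant paths of any lengths, both ending at $\lambda$. The web $C^\lambda_{P,Q}$ is obtained from $G(PQ^\vee)$ by bending the endpoints that belong to $Q^\vee$ around the right side to the bottom.
\end{definition}

A dominant path that returns to $0$, cut at a prescribed step, has the form $PQ^\vee$ for a unique such pair. By Theorem~\ref{thm:KK}, every basis web is therefore $C^\lambda_{P,Q}$ for exactly one triple $(\lambda,P,Q)$. Its top and bottom sign strings are those of $P$ and $Q$.

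\begin{definition}\label{def:H}
Let $\wt(S)=\wt(T)$. Put $S$ on the top side and $T$ on the bottom side. Connect equal signs by straight segments, so that segments of the same sign are disjoint. Replacing each crossing by an $H$ gives the web $\Hh^S_T$.
\end{definition}

The construction and \eqref{eq:Htop} show that
\begin{equation}\label{eq:HST}
 (\Hh^S_T)^\dagger=\Hh^T_S,\qquad \Hh^S_T\,v_T=v_S .
\end{equation}
Moreover $\Hh^S_T$ is a basis web. An internal face of the arrangement of segments is a convex polygon, and it gains one side at its highest corner and one at its lowest. So the corresponding face of $\Hh^S_T$ has more than four sides, hence at least six.

\begin{proposition}\label{prop:fact}
The webs of Definition~\ref{def:C} satisfy \eqref{eq:fact}, and $(C^\lambda_{P,Q})^\dagger=C^\lambda_{Q,P}$.
\end{proposition}

\begin{proof}
Put $S=Z(P)$ and $T=Z(Q)$. We compute $G(PQ^\vee)$ in a convenient order. First reduce $P$ to $P^\hw_S$ by Lemma~\ref{lem:end}; this grows $G(P)$. Next reduce $Q^\vee$ to $(P^\hw_T)^\vee$ by the duals of the rules that reduce $Q$. This grows the left-right mirror image of $G(Q)$, with arrows reversed. Below these two pieces the algorithm grows $G(P^\hw_S(P^\hw_T)^\vee)$. Bending turns the second piece through the angle $\pi$, which makes it $G(Q)^\dagger$. Hence, as diagrams,
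\begin{equation}\label{eq:prefact}
 C^\lambda_{P,Q}=G(P)\,C^\lambda_{P^\hw_S,P^\hw_T}\,G(Q)^\dagger .
\end{equation}

It remains to identify the middle factor. The basis web $\Hh^S_T$ equals $C^\mu_{P',Q'}$ for some paths $P',Q'$ with sign strings $S,T$. By \eqref{eq:prefact} for this pair, its intertwiner factors through $V^{Z(P')}$, whose weights are $\preceq\mu$. It does not kill the vector $v_T$ of weight $\lambda$, so $\lambda\preceq\mu$. Since $\wt(S)=\wt(T)=\lambda$, this forces $P'=P^\hw_S$ and $Q'=P^\hw_T$. So the middle factor is $\Hh^S_T$. The statement on $\dagger$ follows from \eqref{eq:fact} and \eqref{eq:HST}.
\end{proof}

\subsection{Action on highest-weight vectors}

\begin{proof}[Proof of Theorems~\ref{thm:cell} and~\ref{thm:bimod}]
By Proposition~\ref{prop:fact}, only \eqref{eq:cell} and Theorem~\ref{thm:bimod} remain. Let first $R=\C(q)$. For $P,Q\in\Path_L(\lambda)$, define $x_P\in M_\lambda$ and a linear form $\varphi_Q$ on $M_\lambda$ by
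\[
 x_P:=G(P)\,v_{Z(P)},\qquad G(Q)^\dagger y=\varphi_Q(y)\,v_{Z(Q)}\quad(y\in M_\lambda).
\]
The second formula makes sense because the $\lambda$-weight space of $V^{Z(Q)}$ is a line. All weights of $V^{Z(Q)}$ are $\preceq\lambda$, so \eqref{eq:fact} and \eqref{eq:HST} give
\begin{equation}\label{eq:act}
 C^\lambda_{P,Q}\,y=\varphi_Q(y)\,x_P\quad(y\in M_\lambda),\qquad\qquad
 C^\lambda_{P,Q}\,M_\mu=0\quad(\mu\not\preceq\lambda).
\end{equation}
For every downward closed subset $\Pi\subset\Lambda_+(L)$, it follows that
\begin{equation}\label{eq:ideal}
 \Span\{C^\mu_{P,Q}:\mu\in\Pi\}=\{a\in\K_L: aM_\mu=0\text{ for all }\mu\notin\Pi\}.
\end{equation}
Indeed, the left side lies in the right side by \eqref{eq:act}, and both have dimension $\sum_{\mu\in\Pi}|\Path_L(\mu)|^2$ by \eqref{eq:wedd}.

Take $\Pi=\{\mu\preceq\lambda\}$. The right side of \eqref{eq:ideal} contains an element acting as the identity on $M_\lambda$. By \eqref{eq:act}, the left side maps $M_\lambda$ into the span of the $x_P$ with $P\in\Path_L(\lambda)$. So these vectors span $M_\lambda$, and by \eqref{eq:wedd} they form a basis. For $a\in\K_L$ define $r_a$ by
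\[
 a\,x_P=\sum_{P'\in\Path_L(\lambda)}r_a(P,P')\,x_{P'} .
\]
By \eqref{eq:act}, the difference in \eqref{eq:cell} kills $M_\lambda$, and it kills $M_\mu$ for $\mu\not\preceq\lambda$. Now \eqref{eq:ideal} with $\Pi=\{\mu\prec\lambda\}$ proves \eqref{eq:cell}.

By the definition of $r_a$, the map $P\mapsto x_P$ is an isomorphism $\Delta_L(\lambda)\cong M_\lambda$. Thus Theorem~\ref{thm:bimod} follows from \eqref{eq:wedd}.

Finally, if $a$ is a basis web, the expansion of $aC^\lambda_{P,Q}$ in the web basis has coefficients in $\Z[q^{\pm1}]$. So \eqref{eq:cell} holds over $\Z[q^{\pm1}]$, and by base change over every $R$.
\end{proof}

\begin{remark}\label{rem:generic}
The same proof gives Theorem~\ref{thm:bimod} for $R=\C$ and $q$ not a root of unity. Semisimplicity and Pieri's rule still hold. So does Theorem~\ref{thm:Kup}: the two spaces keep their dimensions, and the basis webs stay independent as tensors, since they have distinct leading terms with coefficient $1$ \cite[Thm.~2]{KK}.
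\end{remark}

\section{Proof of the first fundamental theorem}\label{sec:gen}

In this section $\delta$ is invertible, except in Remark~\ref{rem:sharp}. We use only the three web relations and the notation of Section~\ref{sec:unor}.

\subsection{Reduction to two propositions}

For $n\geq1$, let $\A_n\subset\K_n$ be the subalgebra generated by all the $\id_S$, $I_i$, $H_i$ and $X_i$. Each $\id_S\in\K_L$ is a product of elements $(\id_{st})_i$. It therefore suffices to prove $\A_L=\K_L$. We deduce this from two propositions, which are proved in the next two subsections.

A \emph{layer} is one orientation of $Y_i$, $\Yb_i$, $H_i$, $\ccup_i$ or $\ccap_i$. The \emph{width} of a web $m\to n$ is $\max(m,n)$.

\begin{proposition}\label{prop:slice}
A basis web of width at most $L$ is an identity web or a product of layers of width at most $L$.
\end{proposition}

\begin{proposition}\label{prop:pad}
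We have $E\in\A_2$, and $Y_i\,\A_n\,\Yb_j\subset\A_{n+1}$ for all $1\le i,j\le n$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
For $1\le n\le L$ let $U_n:=Y_1\cdots Y_1\colon n\to L$, with $L-n$ factors. Call $f\colon m\to n$, with $1\le m,n\le L$, \emph{good} if
\[
 U_n\,f\,U_m^\dagger\in\A_L .
\]
Linear combinations of good elements are good. So are products, because $U_n^\dagger U_n=\delta^{L-n}$ is an invertible scalar. The following elements are good whenever their source and target lie between $1$ and $L$.
\begin{enumerate}
\item All elements of $\A_n$, by applying Proposition~\ref{prop:pad} $L-n$ times. These include $\id_S$, $H_i$, $E_i$ and $Y_i\Yb_j$.
\item The elements $Y_1$ and $\Yb_1$, because $U_{n+1}Y_1=U_n$ and the unit of $\A_n$ is good.
\item The elements $Y_i=\delta^{-1}(Y_i\Yb_1)Y_1$ and $\Yb_i=\delta^{-1}\Yb_1(Y_1\Yb_i)$.
\item The elements $\ccup_i$ and $\ccap_i$. Here the arc has a vertical strand next to it. Since $\ccap_1Y_2=\ccap_2Y_1=\Yb$, we have
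\[
 \ccup\otimes1=\delta^{-1}E_1Y_2Y,\qquad 1\otimes\ccup=\delta^{-1}E_2Y_1Y,
\]
and applying $\dagger$ gives the formulas for caps.
\end{enumerate}
Hence every layer of width at most $L$ with non-empty source and target is good.

Write a basis web $w\in\K_L$ as in Proposition~\ref{prop:slice}. The empty sign string can occur only between a cap $2\to0$ and a cup $0\to2$. Together these form one orientation of $E$, which is good. So $w$ is good. Since $U_L=1$, this means $w\in\A_L$.
\end{proof}

\subsection{Cutting a web into layers}

\begin{proof}[Proof of Proposition~\ref{prop:slice}]
Consider first a connected basis web with $v>0$ trivalent vertices and $k$ endpoints. It has $(3v+k)/2$ edges, so by Euler's formula it has $(v-k)/2+1$ internal faces. These take up at least $3v-3k+6$ of the $3v$ corners at trivalent vertices. Thus
\begin{equation}\label{eq:euler}
 \text{the non-internal faces have at most $3k-6$ corners in total.}
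\end{equation}
In particular $k>0$. So a basis web has no closed component, as an innermost one would be a loop or would violate \eqref{eq:euler}.

Let $w$ be a basis web that is not an identity. If some component of $w$ meets only one horizontal side, let $c$ be an innermost such component. Otherwise the components stand side by side, and we let $c$ be one that is not a vertical strand. In both cases the endpoints of $c$ on each side are consecutive in $w$.

If $c$ has no trivalent vertex, it is a cup or a cap on adjacent endpoints. Otherwise consider $c$ alone in the rectangle. It has $k$ non-internal faces, each with at least one corner. All but at most two of them lie between adjacent endpoints on the same side. If each of the latter had at least three corners, the total would be at least $3(k-2)+2$, contrary to \eqref{eq:euler}. So one of them has one or two corners. With one corner, its two endpoints are joined to a common vertex, forming a $Y$ or a $\Yb$. With two corners, they are joined to adjacent vertices, forming an $H$.

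In every case a layer splits off the top or the bottom of $w$. What remains is a basis web with fewer vertices, counting endpoints, and with no more endpoints on either side. Induction completes the proof.
\end{proof}

\subsection{Splitting a strand}

\begin{lemma}\label{lem:inv}
We have $E\in\A_2$, and $Hp(H)=o$ for some polynomial $p\in R[t]$.
\end{lemma}

\begin{proof}
Let $F$ be the sum of the two orientations of $E$ whose top and bottom sign strings agree. The square, digon and loop relations read
\begin{equation}\label{eq:HF}
 H^2=o+F,\qquad HF=\delta(E-F),\qquad F^2=(\delta^2-1)F .
\end{equation}
The first two give $F\in\A_2$ and $E\in\A_2$. The first and third give $H^2(o-\delta^{-2}F)=o$. So we may take $p(t)=t-\delta^{-2}(t^3-t)$.
\end{proof}

We need two identities that hold by isotopy; see Figure~\ref{fig:iso}:
\begin{equation}\label{eq:iso}
 H_2Y_1=H_1Y_2,\qquad\qquad Y_1I=I_1E_2Y_1 .
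\end{equation}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[line width=.7pt,scale=.85]
\begin{scope}
\draw (.5,0)--(.5,.5)--(0,1)--(0,2) (.5,.5)--(1,1)--(1.25,1.5)--(1,2);
\draw (2,0)--(2,1)--(1.75,1.5)--(2,2) (1.25,1.5)--(1.75,1.5);
\draw[gray,dotted] (-.2,1)--(2.2,1);
\end{scope}
\node at (2.75,1) {$=$};
\begin{scope}[xshift=5.5cm,xscale=-1]
\draw (.5,0)--(.5,.5)--(0,1)--(0,2) (.5,.5)--(1,1)--(1.25,1.5)--(1,2);
\draw (2,0)--(2,1)--(1.75,1.5)--(2,2) (1.25,1.5)--(1.75,1.5);
\draw[gray,dotted] (-.2,1)--(2.2,1);
\end{scope}
\begin{scope}[xshift=8cm]
\draw (.5,0)--(1.25,.35)--(2,0) (1.25,.35)--(1.25,.8);
\draw (0,2)--(.5,1.6)--(1,2) (.5,1.6)--(.5,1.2)--(1.25,.8)--(2,1.2)--(2,2);
\draw[gray,dotted] (-.2,1.2)--(2.2,1.2);
\end{scope}
\node at (10.75,1) {$=$};
\begin{scope}[xshift=11.5cm,yscale=.667]
\draw (.5,0)--(.5,.5)--(0,1)--(0,2)--(.5,2.3)--(1,2) (.5,.5)--(1,1);
\draw (1,1) .. controls (1.2,1.45) and (2,1.45) .. (2,1) -- (2,0);
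\draw (1,2) .. controls (1.2,1.55) and (2,1.55) .. (2,2) -- (2,3);
\draw (.5,2.3)--(.5,2.7) (0,3)--(.5,2.7)--(1,3);
\draw[gray,dotted] (-.2,1)--(2.2,1) (-.2,2)--(2.2,2);
\end{scope}
\end{tikzpicture}
\caption{The identities \eqref{eq:iso}. In each, the two sides are the same plane tree.}
\label{fig:iso}
\end{figure}

The next lemma says that, up to the action of the generators, it does not matter which strand is split. This is where the generator $X$ is needed.

\begin{lemma}\label{lem:move}
The left module $\B:=\A_{n+1}Y_i$ does not depend on $i\in\{1,\dots,n\}$.
\end{lemma}

\begin{proof}
By adding vertical strands, it suffices to show $Y_1\in\A_3Y_2$ and $Y_2\in\A_3Y_1$. We treat the two summands of $1=e+o$ separately.

The web $Y$ turns a sign $s$ into $\bar s\bar s$, so $Y_1e=o_2Y_1$ and $Y_2e=o_1Y_2$. Lemma~\ref{lem:inv} and \eqref{eq:iso} give
\[
 Y_1e=p(H_2)H_2Y_1=p(H_2)H_1\,Y_2,\qquad Y_2e=p(H_1)H_1Y_2=p(H_1)H_2\,Y_1 .
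\]
From \eqref{eq:basic} we read off $XY_2=\delta Y_1o$, $XY_1=Y_1H$ and $I_2Y_1=Y_2H$. Hence
\[
 Y_1o=\delta^{-1}X\,Y_2,\qquad Y_2o=Y_2Hp(H)=I_2Y_1p(H)=I_2\,p(X)\,Y_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pad}]
The first claim is in Lemma~\ref{lem:inv}. For the second, we show that $\B g\subset\B$ for each generator $g$ of $\A_n$. By Lemma~\ref{lem:move}, it is enough to find one index $k$ with $Y_kg\in\B$. We have
\begin{align*}
 Y_1\,\id_S&=\id_{S'}\,Y_1, & Y_iH_i&=Y_i\Yb_iY_{i+1}=I_iY_{i+1},\\
 Y_iI_i&=I_iE_{i+1}Y_i, & Y_{i+2}X_i&=I_{i+2}Y_i\,\varepsilon .
\end{align*}
In the first identity, $S'$ is $S$ with $s_1$ replaced by $\bar s_1\bar s_1$. The identities for $H_i$ and $I_i$ come from \eqref{eq:basic} and \eqref{eq:iso}, and $E_{i+1}\in\A_{n+1}$ by Lemma~\ref{lem:inv}. In the last identity, $\varepsilon$ is the sum of the $\id_S$ with $s_i=s_{i+1}=s_{i+2}$. Both sides equal $(Y\otimes I)_i\,\varepsilon$, because $X_i=(Y\otimes\Yb)_i\,\varepsilon$, and $\B\varepsilon\subset\B$ by the first identity.

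So $Y_i\A_n\subset\B=\A_{n+1}Y_j$, and therefore
\[
 Y_i\,\A_n\,\Yb_j\subset\A_{n+1}Y_j\Yb_j=\A_{n+1}I_j\subset\A_{n+1}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sharp}
Over a field with $\delta=0$, the set $\mathsf G_2$ does not generate $\K_2$. Since $oI=Io=0$, the subalgebra it generates meets $\W^{+-}_{-+}$ in the span of the elements $\id_{+-}H^{2k+1}$. By \eqref{eq:HF} we have $H^3=H$, so this span is a line. But $\W^{+-}_{-+}$ contains two basis webs, an orientation of $H$ and an orientation of $E$.
\end{remark}

\end{document}
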